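\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,yhmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{notn}[defn]{Notation}

\newcommand{\bX}{\mathbf{X}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}\newcommand{\bV}{\mathbf{V}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wD}{\wideparen{\mathcal{D}}}
\newcommand{\wo}{\mathbin{\wideparen{\otimes}}}
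\newcommand{\congs}{\stackrel{\cong}{\longrightarrow}}
\newcommand{\ts}[1]{\texorpdfstring{$#1$}{}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Loc}{Loc}
\let\leq=\leqslant \let\geq=\geqslant

\begin{document}

\title[A short proof of the induction equivalence]{A short proof of the induction equivalence for equivariant $\mathcal{D}$-modules on rigid analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ardakov's Induction Equivalence for coadmissible equivariant $\cD$-modules. The induction functor is constructed as a completion of algebraic induction, and the equivalence is reduced to the imprimitivity theorem for finite groups. The separatedness, irreducibility and quasi-compactness hypotheses of the original statement are not needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Equivariant \ts{\cD}-modules supported on an orbit}
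Fix a complete non-Archimedean field $K$ of mixed characteristic $(0,p)$. To a continuous action of a $p$-adic Lie group $G$ on a smooth rigid $K$-analytic space $\bX$, Ardakov \cite{EqDCap} attached the category $\cC_{\bX/G}$ of coadmissible $G$-equivariant $\cD$-modules. When $G$ is semisimple and $\bX$ is its flag variety, these modules correspond to admissible locally analytic representations with trivial infinitesimal character \cite[Theorem C]{EqDCap}, so one can sort such representations by their support. The main result of \cite{Ind}, the \emph{Induction Equivalence}, describes the modules supported on the orbit of a subvariety in terms of the stabiliser of that subvariety. The purpose of this paper is to give a simpler proof of it.

\subsection{The main result}
We use the terminology of \cite{Ind}.

\begin{defn} Let $Z$ be a subset of $\bX$ and let $\bY$ be a Zariski closed subset of $\bX$.
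\begin{enumerate}[(a)]
\item A sheaf on $\bX$ is \emph{supported on $Z$} if it vanishes on all admissible open subsets disjoint from $Z$. The objects of $\cC_{\bX/G}$ with this property form the full subcategory $\cC^Z_{\bX/G}$.
\item The sheaf $\cH^0_{\bY}(\cM)$ is given by $\bU \mapsto \ker(\cM(\bU) \to \cM(\bU\setminus\bY))$.
\item The $G$-orbit of $\bY$ is \emph{regular} if any two $G$-translates of $\bY$ are equal or disjoint.
\end{enumerate}
\end{defn}

\begin{MainThm}\label{Main}
Let $\bX$ be a rigid analytic space with a continuous action of a $p$-adic Lie group $G$, and let $\bY\subseteq\bX$ be Zariski closed, with stabiliser $G_{\bY}$. Assume that
\begin{enumerate}[(a)]
\item $\bX$ is smooth,
\item $\bY$ has a regular $G$-orbit, and
\item $G/G_{\bY}$ is compact.
\end{enumerate}
Then $\cH^0_{\bY}$ is an equivalence of categories
\[ \cH^0_{\bY} : \cC^{G\bY}_{\bX/G} \congs \cC^{\bY}_{\bX/G_{\bY}}. \]
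\end{MainThm}

This contains \cite[Theorem A]{Ind}, where $\bX$ is also required to be separated and $\bY$ to be irreducible and quasi-compact. Those hypotheses serve to verify the Local Stabiliser Condition \cite[Definition 2.5.6]{Ind}, which does not occur in our argument. That condition is in fact a consequence of (b): if $g$ preserves a non-empty set $\bY\cap\bU$, then $g\bY$ meets $\bY$, so $g\bY=\bY$. With this remark the extra generality can also be read off from \cite[Corollary 2.5.11]{Ind}, so our contribution lies in the proof.

\subsection{The method, and earlier work}
Suppose that a finite group permutes the summands of a direct sum decomposition of a module transitively. Then the module is induced from any one summand \cite[\S 7.1]{Serre}. This is the finite case of Mackey's imprimitivity theorem \cite{Mackey}. A module supported on $G\bY$ splits along every finite open partition of $G/G_{\bY}$, and we apply the finite imprimitivity theorem at each Banach level of its local sections. For the inverse functor, we take the direct sum of all translates of a $G_{\bY}$-equivariant module and complete it, in the manner of an Arens--Michael envelope.

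The only other proof that we know of is the original one in \cite[\S 2]{Ind}. The later papers \cite{SV} and \cite{AS} work with the induction functor constructed there, and \cite[\S 3.2]{AS} deduces Frobenius reciprocity from that construction. Our argument is simpler in three places.
\begin{enumerate}[(i)]
\item In \cite[\S\S 2.2--2.3]{Ind}, induction is an inverse limit of direct sums of limits over double coset groupoids, with transition maps supplied by a Mackey decomposition. Each later map has to be checked against these transition maps. Our definition involves no choices, and the compatibilities hold because they hold on a dense subspace.
\item In \cite[\S\S 2.3--2.5]{Ind}, the unit and the counit are treated by separate computations of sections with support. We make one such computation, Theorem \ref{Imprim}. Both isomorphisms, and the coadmissibility of $\cH^0_{\bY}(\cM)$, follow from it formally.
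\item In \cite[\S 2.1]{Ind}, supports are separated using Huber spaces and the normality of Berkovich spaces. We use Laurent coverings instead.
\end{enumerate}
Several ideas are taken from Ardakov's proof. The splitting of sections and the tower of modules in Theorem \ref{Imprim} go back to \cite[Theorems 2.4.5 and 2.4.7]{Ind}. The use of faithful flatness to detect isomorphisms comes from \cite[Lemmas 2.5.2 and 2.5.3]{Ind}, and Proposition \ref{LocalInd} recovers his local formula for induction. However, no result of \cite{Ind} is used below. We rely on the foundations of the theory, which are stated in \S\ref{Found}.

\section{The induction equivalence \ts{\cC^{G\bY}_{\bX/G}\cong\cC^{\bY}_{\bX/G_{\bY}}}}

\subsection{Coadmissible modules}\label{Found}
Let $G$ act continuously on the smooth space $\bX$. Part of the definition \cite[Definition 3.1.8]{EqDCap} is that the stabiliser $G_{\bU}$ of any affinoid open $\bU$ is open in $G$.

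Let $\bX_w(\cT)$ be the set of affinoid opens $\bU$ such that $\cT(\bU)$ has a free Lie lattice $\cL$ over some affine formal model $\cA\subset\cO(\bU)$. It is a $G$-stable basis of $\bX$, closed under passing to affinoid subdomains. \emph{From now on, $\bU$ and $\bV$ denote members of $\bX_w(\cT)$.} The pair $(\bU,H)$ is \emph{small} if $H$ is a compact open subgroup of $G_{\bU}$ preserving some such $\cA$ and $\cL$. Every $\bU$ belongs to a small pair $(\bU,H)$, and then $(\bV,H')$ is small for all $\bV\subseteq\bU$ and all open subgroups $H'$ of $H_{\bV}$ \cite[Lemmas 3.4.5 and 3.4.7]{EqDCap}. We use three further groups of facts.

\medskip\noindent\textbf{Fr\'echet--Stein algebras} (\cite[\S\S 2--3]{ST}, \cite[\S\S 7.3--7.4]{DCapOne}).
Let $A=\varprojlim A_n$ be a Fr\'echet--Stein algebra. A coadmissible $A$-module is a limit $M=\varprojlim M_n$ of finitely generated $A_n$-modules with $A_n\otimes_{A_{n+1}}M_{n+1}\cong M_n$. Its \emph{$n$-th level} $M_n$ equals $A_n\otimes_AM$, and has a unique topology making it a Banach $A_n$-module. We give $M$ the limit topology; its image in each $M_n$ is dense.

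Let $R\to A$ be a continuous homomorphism of Fr\'echet--Stein algebras and let $N$ be a coadmissible $R$-module. Then $A\wo_RN$ is the coadmissible $A$-module with levels $A_n\otimes_RN$. Any $R$-linear map from $N$ to a coadmissible $A$-module is continuous, and extends uniquely to an $A$-linear map on $A\wo_RN$. This base change is transitive.

\medskip\noindent\textbf{Completed skew-group rings} (\cite[Lemmas 2.2.4, 3.3.4 and 3.4.3, Theorems 3.3.12 and 3.4.8]{EqDCap}).
Let $(\bU,H)$ be small and let $C$ be a closed subgroup of $H$. The ring $\cD(\bU)\rtimes C$ maps with dense image to a Fr\'echet--Stein algebra $\wD(\bU,C)$. The maps of skew-group rings given by enlarging $C$, by restricting to a $C$-stable $\bV\subseteq\bU$, and by translating by $g\in G$ all extend continuously to these completions.

Choose a sufficiently small $H$-stable free Lie lattice $\cL$ and a good chain $J_0\geq J_1\geq\cdots$ for it \cite[Corollary 3.3.7]{EqDCap}. The $J_n$ are open normal subgroups of $H$ with trivial intersection, so they form a neighbourhood basis of $1$. Let $D_n$ be the Banach algebra $\widehat{U(\pi^n\cL)}_K$, where $\pi\in K$ and $0<|\pi|<1$. There are Fr\'echet--Stein presentations, compatible as $C$ varies,
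\[ \wD(\bU,C)=\varprojlim D_n(C), \qquad D_n(C):=D_n\rtimes_{C\cap J_n}C. \]
Here $D_n(C)$ is a crossed product of $D_n$ with the finite group $C/(C\cap J_n)$. The image of $\cD(\bU)\rtimes(C\cap J_n)$ lies in $D_n$, and any transversal to $C\cap J_n$ in $C$ is a $D_n$-basis on either side. Consequently $D_n(H)$ is a free right $D_n(C)$-module:
\begin{equation}\label{Free} D_n(H)=\bigoplus_{h\in H/J_nC}h\,D_n(C). \end{equation}

We call a topological $\cD(\bU)\rtimes C$-module \emph{coadmissible} if its action and topology come from a coadmissible $\wD(\bU,C)$-module. By density, this structure is unique. For the same reason, a continuous $\cD(\bU)\rtimes C$-linear map between Fr\'echet $\wD(\bU,C)$-modules is $\wD(\bU,C)$-linear.

\medskip\noindent\textbf{Localisation} (\cite[\S\S 3.5--3.6, Theorem B, Theorem 4.4.3]{EqDCap}).
A coadmissible $\wD(\bU,C)$-module $M$ defines a $C$-equivariant sheaf of $\cD$-modules $\Loc(M)$ on $\bU$, with continuous restriction and translation maps, such that
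\[ \Loc(M)(\bV)=\wD(\bV,C_{\bV})\wo_{\wD(\bU,C_{\bV})}M. \]
Let $\Gamma$ be a closed subgroup of $G$. An object $\cM$ of $\cC_{\bX/\Gamma}$ is a $\Gamma$-equivariant sheaf of $\cD$-modules, with Fr\'echet topologies on the $\cM(\bU)$ and continuous translation maps, which is locally of the form $\Loc(M)$ for compact open subgroups $C$ of $\Gamma$. Morphisms are required to be continuous on each $\cM(\bU)$. For \emph{every} small $(\bU,H)$, the module $\cM(\bU)$ is coadmissible over $\wD(\bU,H\cap\Gamma)$, and $\cM_{|\bU}\cong\Loc(\cM(\bU))$.

\medskip
It is convenient to restate this in terms of presheaves. By a \emph{Fr\'echet $\Gamma$-presheaf} we mean a $\Gamma$-equivariant presheaf of $\cD$-modules on $\bX_w(\cT)$ whose spaces of sections are Fr\'echet spaces, and whose restriction and translation maps are continuous.

\begin{lem}\label{Criterion}
Restriction to $\bX_w(\cT)$ identifies $\cC_{\bX/\Gamma}$ with the category of Fr\'echet $\Gamma$-presheaves $\cM$ such that, for every small $(\bU,H)$ and $C:=H\cap\Gamma$,
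\begin{enumerate}
\item[(C1)] $\cM(\bU)$ is a coadmissible $\wD(\bU,C)$-module, and
\item[(C2)] $\wD(\bV,C)\wo_{\wD(\bU,C)}\cM(\bU)\to\cM(\bV)$ is bijective for all $H$-stable $\bV\subseteq\bU$.
\end{enumerate}
\end{lem}
\begin{proof}
Objects of $\cC_{\bX/\Gamma}$ have these properties because $\cM_{|\bU}\cong\Loc(\cM(\bU))$. Conversely, assume (C1) and (C2), and fix a small pair $(\bU,H)$. For any $\bV\subseteq\bU$, condition (C2) for $(\bU,H_{\bV})$ gives a topological isomorphism $\Loc(\cM(\bU))(\bV)\to\cM(\bV)$ that sends $a\otimes m$ to $a\cdot m_{|\bV}$. The elements $a\otimes m$ with $a\in\cD(\bV)$ span a dense subspace, so these isomorphisms commute with restriction and with the action of $C$. Thus $\cM$ agrees with $\Loc(\cM(\bU))$ on $\bU$. In particular it is a sheaf on the basis $\bX_w(\cT)$. Such sheaves and their morphisms extend uniquely to $\bX$ by \cite[Theorem 9.1]{DCapOne}.
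\end{proof}

\subsection{Sections with support}\label{Supports}
For the rest of the paper we assume the hypotheses of Theorem \ref{Main}, and we write
\begin{itemize}
\item $B:=G_{\bY}$ and $S:=G/B$, with base point $o\in S$;
\item $\bY_s:=g\bY$ for $s=gB\in S$, and $\bY_T:=\bigcup_{s\in T}\bY_s$ for $T\subseteq S$;
\item $H_s$ for the stabiliser of $s\in S$ in a subgroup $H$ of $G$.
\end{itemize}
By regularity, the sets $\bY_s$ are pairwise disjoint. The subgroup $B$ is closed: if $g\notin B$, then some $\bV$ meets $g\bY$ and misses $\bY$, and the open set $G_{\bV}g$ misses $B$. The orbits of an open subgroup of $G$ on $S$ are open, so they are finite in number.

\begin{lem}\label{Cover}
Let $\cP$ be a finite partition of $S$ into open sets. Every $\bU$ has a finite covering by affinoid subdomains, each of which meets $\bY_T$ for at most one $T\in\cP$.
\end{lem}
\begin{proof}
Let $\Omega\subseteq S\times S$ be the compact set of pairs whose entries lie in different members of $\cP$, and let $(s,t)\in\Omega$. The Zariski closed subsets $\bY_s\cap\bU$ and $\bY_t\cap\bU$ of the affinoid $\bU$ are disjoint, so their ideals are comaximal. Choose $f\in\cO(\bU)$ equal to $0$ on the first and to $1$ on the second. Then $\bU$ is covered by $\bU':=\{|f|\geq|p|\}$, which misses $\bY_s$, and $\bU'':=\{|f|\leq|p|\}$, which misses $\bY_t$. This remains true when $(s,t)$ is replaced by any point of its open neighbourhood $G_{\bU'}s\times G_{\bU''}t$. Finitely many of these neighbourhoods cover $\Omega$. Take the common refinement of the corresponding coverings $\{\bU',\bU''\}$.
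\end{proof}

\begin{defn}
For $\cM\in\cC_{\bX/G}$ and $T\subseteq S$, let
\[ \cM^T(\bU):=\{m\in\cM(\bU): m_{|\bV}=0 \text{ for all } \bV\subseteq\bU\setminus\bY_T\}. \]
We abbreviate $\cM^{\{s\}}$ to $\cM^s$.
\end{defn}

Each $\cM^T(\bU)$ is a closed $\cD(\bU)$-submodule of $\cM(\bU)$, and $g\cM^T(\bU)=\cM^{gT}(g\bU)$ for all $g\in G$. Hence $\cM^s$ is a Fr\'echet $G_s$-presheaf. Also $\cM^o=\cH^0_{\bY}(\cM)$ on $\bX_w(\cT)$, because $\bU\setminus\bY$ is admissibly covered by affinoids.

\begin{prop}\label{Split}
Let $\cM\in\cC^{G\bY}_{\bX/G}$ and let $\cP$ be a finite partition of $S$ into open sets. Then $\cM(\bU)=\bigoplus_{T\in\cP}\cM^T(\bU)$, and the projections are continuous.
\end{prop}
\begin{proof}
Let $\{\bV_i\}$ be a covering as in Lemma \ref{Cover}, and choose $T_i\in\cP$ such that $\bV_i$ misses $\bY_T$ for all $T\neq T_i$. If $m=\sum_Tm_T$ with $m_T\in\cM^T(\bU)$, then necessarily
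\[ (m_T)_{|\bV_i}=\begin{cases} m_{|\bV_i}&\text{if } T=T_i,\\ 0&\text{otherwise.}\end{cases} \]
So the sum is direct. Conversely, let $m\in\cM(\bU)$. If $T_i\neq T_j$, then $\bV_i\cap\bV_j$ misses $G\bY$ and $\cM(\bV_i\cap\bV_j)=0$. The displayed formula therefore defines sections $m_T\in\cM(\bU)$, and their sum is $m$. Suppose that $\bV\subseteq\bU$ misses $\bY_T$. Then $m_T$ vanishes on each $\bV\cap\bV_i$: by definition if $T_i\neq T$, and because $\bV\cap\bV_i$ misses $G\bY$ if $T_i=T$. Hence $m_T\in\cM^T(\bU)$. The summands are closed, so the projections are continuous by the Open Mapping Theorem.
\end{proof}

\subsection{The induction functor as a completion}
Let $\cN\in\cC_{\bX/B}$. For $s\in S$, let $\cN^s(\bU)$ be the space of symbols $[g]x$ with $gB=s$ and $x\in\cN(g^{-1}\bU)$, subject to the identifications $[gb]x=[g](bx)$ for $b\in B$. Any choice of $g$ identifies it with the Fr\'echet space $\cN(g^{-1}\bU)$. For $a\in\cD(\bU)$ and $g'\in G$, put
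\[ a\cdot[g]x:=[g]\big(g^{-1}(a)\,x\big), \qquad g'\cdot[g]x:=[g'g]x\in\cN^{g's}(g'\bU). \]
Thus $\cN^o=\cN$, and $\cN^s$ is obtained from $\cN$ by transport of structure along $g$, so it lies in $\cC_{\bX/G_s}$. The algebraic direct sum
\[ \cF(\bU):=\bigoplus_{s\in S}\cN^s(\bU) \]
is a $G$-equivariant presheaf of $\cD$-modules on $\bX_w(\cT)$.

\begin{defn}
A \emph{test map} on $\cF(\bU)$ is a map $\varphi:\cF(\bU)\to P$ such that, for some small pair $(\bU,H)$,
\begin{enumerate}[(a)]
\item $P$ is a Banach space with a jointly continuous action of $\wD(\bU,H)$, and
\item $\varphi$ is $\cD(\bU)\rtimes H$-linear, and continuous on each $\cN^s(\bU)$.
\end{enumerate}
We define $\ind_B^G(\cN)(\bU)$ to be the Hausdorff completion of $\cF(\bU)$ with respect to the seminorms $x\mapsto\|\varphi(x)\|$, where $\varphi$ runs over all test maps.
\end{defn}

\begin{lem}\label{Presheaf}
$\ind_B^G(\cN)$ is a $G$-equivariant presheaf of $\cD$-modules on $\bX_w(\cT)$, with continuous restriction and translation maps. It is functorial in $\cN$.
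\end{lem}
\begin{proof}
A test map for $H$ is also one for every open subgroup of $H$. So, by the functoriality of $\wD(-,-)$, test maps pull back to test maps along the restrictions $\cF(\bU)\to\cF(\bV)$ and the translations $\cF(\bU)\to\cF(g\bU)$. They also pull back along the maps induced by morphisms in $\cC_{\bX/B}$. Each $a\in\cD(\bU)$ acts continuously on each $P$. All of these operations on $\cF$ are therefore continuous. They extend uniquely to the completions, and so do the identities between them.
\end{proof}

\subsection{Structure on small affinoids}\label{Local}
In \S\ref{Local} we fix a small pair $(\bU,H)$, together with $J_n$ and $D_n$ as in \S\ref{Found}.

\begin{notn} Let $\Sigma$ be a set of representatives for the finitely many $H$-orbits in $S$. It can be chosen to contain any given point.
\begin{enumerate}[(a)]
\item $A:=\wD(\bU,H)$ and $A_n:=D_n(H)$.
\item $R^s:=\wD(\bU,H_s)$ and $R^s_n:=D_n(H_s)$, for $s\in\Sigma$.
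\item For a family $N^\bullet=(N^s)_{s\in\Sigma}$ of coadmissible $R^s$-modules,
\[ I_{\bU}(N^\bullet):=\bigoplus_{s\in\Sigma}A\wo_{R^s}N^s. \]
\end{enumerate}
\end{notn}

\begin{lem}\label{Reflect}
Let $f^\bullet$ be a morphism of such families. If $I_{\bU}(f^\bullet)$ is an isomorphism, then so is each $f^s$.
\end{lem}
\begin{proof}
The $n$-th level of $I_{\bU}(f^\bullet)$ is $\bigoplus_sA_n\otimes_{R^s_n}f^s_n$, and $A_n$ is a faithfully flat right $R^s_n$-module by \eqref{Free}.
\end{proof}

The next lemma lets us pass from continuous maps to Banach levels. We view $D_n$-modules as $\cD(\bU)\rtimes J_n$-modules through the map $\cD(\bU)\rtimes J_n\to D_n$.

\begin{lem}\label{Extend}
Let $C$ be a closed subgroup of $H$ and put $R:=\wD(\bU,C)$. Let $F$ be a $\cD(\bU)\rtimes H$-module, and let $N$ be a coadmissible $R$-module contained in $F$ as a $\cD(\bU)\rtimes C$-submodule. Let $\varphi:F\to P$ be a $\cD(\bU)\rtimes J_n$-linear map to a Banach $D_n$-module, such that $x\mapsto\varphi(hx)$ is continuous on $N$ for each $h\in H$. Then there is a continuous $D_n$-linear map $A_n\otimes_RN\to P$ that sends $h\otimes x$ to $\varphi(hx)$ for all $h\in H$ and $x\in N$.
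\end{lem}
\begin{proof}
Let $\{h_i\}$ be a transversal to $J_n$ in $H$, and define a continuous map
\[ \beta:A_n\times N\to P,\qquad \beta\Big(\sum_id_ih_i,\,x\Big):=\sum_id_i\,\varphi(h_ix)\qquad(d_i\in D_n). \]
The linearity of $\varphi$ gives $\beta(a,x)=\varphi(ax)$ for $a\in\cD(\bU)\rtimes H$. Hence $\beta(ar,x)=\beta(a,rx)$ for such $a$ and for $r\in\cD(\bU)\rtimes C$. By density, this holds for all $a\in A_n$ and $r\in R$. So $\beta$ induces a $D_n$-linear map $A_n\otimes_RN\to P$. It is continuous because its source is a finitely generated Banach $D_n$-module, hence a topological quotient of some $D_n^k$.
\end{proof}

\begin{prop}\label{LocalInd}
Let $\cN\in\cC_{\bX/B}$. Then $\ind_B^G(\cN)(\bU)$ is a coadmissible $A$-module, and the maps $\cN^s\to\ind_B^G(\cN)$ induce an isomorphism
\[ I_{\bU}(\cN^\bullet(\bU))\congs\ind_B^G(\cN)(\bU). \]
\end{prop}
\begin{proof}
Write $I$ for the left hand side and $I_n$ for its levels. Since
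\[ \cF(\bU)=\bigoplus_{s\in\Sigma}K[H]\otimes_{K[H_s]}\cN^s(\bU), \]
there is a map $\iota:\cF(\bU)\to I$ with $\iota(hx)=h\otimes x$ for $h\in H$, $s\in\Sigma$ and $x\in\cN^s(\bU)$. It is $\cD(\bU)\rtimes H$-linear, and continuous on $\cN^t(\bU)$ for every $t\in S$. Its image is dense, because $\cD(\bU)\rtimes H$ has dense image in each $A_n$. It suffices to show that the test maps define the topology on $\cF(\bU)$ pulled back from $I$.

The composites $\cF(\bU)\to I\to I_n$ are test maps. Conversely, let $\varphi:\cF(\bU)\to P$ be a test map for $(\bU,H')$, where we may assume that $H'\leq H$. Since $P$ is a Banach space, the action of $\wD(\bU,H')$ on it factors continuously through $D_n(H')$ for all large $n$. Choose such an $n$ with $J_n\leq H'$. Lemma \ref{Extend}, applied to $\cN^s(\bU)\subseteq\cF(\bU)$ for each $s\in\Sigma$, shows that $\varphi$ factors through a continuous map $I_n\to P$.
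\end{proof}

We come to the imprimitivity theorem.

\begin{thm}\label{Imprim}
Let $\cM\in\cC^{G\bY}_{\bX/G}$. Then $\cM^s(\bU)$ is a coadmissible $R^s$-module for each $s\in\Sigma$, and the inclusions $\cM^s\subseteq\cM$ induce an isomorphism
\[ I_{\bU}(\cM^\bullet(\bU))\congs\cM(\bU). \]
\end{thm}
\begin{proof}
Write $M:=\cM(\bU)$, $M^T:=\cM^T(\bU)$ and $M_n:=A_n\otimes_AM$.

\emph{Step 1: a single level.} Apply Proposition \ref{Split} to the partition of $S$ into $J_n$-orbits $T$. The projections $e_T:M\to M^T$ are continuous and $\cD(\bU)\rtimes J_n$-linear. Lemma \ref{Extend}, with $C=H$, $F=N=M$ and $P=M_n$, shows that they induce continuous $D_n$-linear endomorphisms $e_T$ of $M_n$. Since $M$ has dense image in $M_n$, these are again orthogonal idempotents with sum $1$, and $he_Th^{-1}=e_{hT}$ for $h\in H$. Thus $H$ permutes the summands of $M_n=\bigoplus_Te_TM_n$. For $s\in\Sigma$, put
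\[ N^s_n:=e_{J_ns}M_n. \]
This is a finitely generated $D_n$-module stable under $H_s$, so it is a finitely generated $R^s_n$-module. Every $J_n$-orbit is $hJ_ns$ for a unique $s\in\Sigma$ and a unique coset $hJ_nH_s$ in $H$, and the corresponding summand of $M_n$ is $hN^s_n$. By \eqref{Free}, multiplication is therefore an isomorphism
\begin{equation}\label{Level} \bigoplus_{s\in\Sigma}A_n\otimes_{R^s_n}N^s_n\congs M_n. \end{equation}

\emph{Step 2: the limit.} The space $N^s_n$ is the closure of the image of $M^{J_ns}$ in $M_n$. As $M^{J_{n+1}s}\subseteq M^{J_ns}$, the map $M_{n+1}\to M_n$ sends $N^s_{n+1}$ into $N^s_n$. It induces
\[ \psi^s:R^s_n\otimes_{R^s_{n+1}}N^s_{n+1}\longrightarrow N^s_n. \]
By \eqref{Level} for $n$ and $n+1$, the map $\bigoplus_sA_n\otimes_{R^s_n}\psi^s$ is the isomorphism $A_n\otimes_{A_{n+1}}M_{n+1}\to M_n$. So each $\psi^s$ is bijective by \eqref{Free}, and $N^s:=\varprojlim N^s_n\subseteq M$ is a coadmissible $R^s$-module with levels $N^s_n$. Its topology is the one induced from $M$, because $N^s_n$ is closed in $M_n$. The limit of \eqref{Level} is an isomorphism $I_{\bU}(N^\bullet)\to M$.

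\emph{Step 3: $N^s=\cM^s(\bU)$.} Since $\cM^s(\bU)\subseteq M^{J_ns}$ for all $n$, we have $\cM^s(\bU)\subseteq N^s$. Conversely, let $m\in N^s$. Then $m$ and $e_{J_ns}m$ have the same image in $M_n$, so $e_{J_ns}m\to m$ in $M$. Let $\bV\subseteq\bU$ miss $\bY_s$. For large $n$ the group $J_n$ stabilises $\bV$, so $\bV$ misses $\bY_{J_ns}$ and $(e_{J_ns}m)_{|\bV}=0$. Restriction is continuous, so $m_{|\bV}=0$. Hence $m\in\cM^s(\bU)$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}
Proposition \ref{LocalInd} and Theorem \ref{Imprim} have conclusions of the same shape. One lemma therefore shows that both functors preserve coadmissibility.

\begin{lem}\label{Transfer}
Let $\cM$ be a Fr\'echet $G$-presheaf, and for each $s\in S$ let $\cN^s\to\cM$ be a continuous morphism of Fr\'echet $G_s$-presheaves. Assume that all of these presheaves satisfy (C1), and that $I_{\bU}(\cN^\bullet(\bU))\to\cM(\bU)$ is bijective for every small $(\bU,H)$ and every choice of $\Sigma$. Then $\cM$ satisfies (C2) if and only if every $\cN^s$ does.
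\end{lem}
\begin{proof}
Let $\bV\subseteq\bU$ be $H$-stable. By the transitivity of $\wo$,
\[ \wD(\bV,H)\wo_AI_{\bU}(\cN^\bullet(\bU))=I_{\bV}\Big(\big(\wD(\bV,H_s)\wo_{R^s}\cN^s(\bU)\big)_{s\in\Sigma}\Big). \]
Together with the hypothesis for $\bU$ and $\bV$, this identifies the map in (C2) for $\cM$ with $I_{\bV}(f^\bullet)$, where $f^s$ is the map in (C2) for $\cN^s$. Indeed, both maps are $\wD(\bV,H)$-linear and are given by restriction on each $\cN^s(\bU)$. Now apply Lemma \ref{Reflect} to $(\bV,H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We identify coadmissible modules with presheaves by Lemma \ref{Criterion}.

\emph{The two functors.} Let $\cM\in\cC^{G\bY}_{\bX/G}$. By Theorem \ref{Imprim} and Lemma \ref{Transfer}, each $\cM^s$ satisfies (C1) and (C2). So $\cH^0_{\bY}(\cM)=\cM^o$ lies in $\cC_{\bX/B}$, and it is supported on $\bY$ by definition.

Let $\cN\in\cC^{\bY}_{\bX/B}$. By Lemma \ref{Presheaf}, Proposition \ref{LocalInd} and Lemma \ref{Transfer}, $\ind_B^G(\cN)$ lies in $\cC_{\bX/G}$. Each $\cN^s$ is supported on $\bY_s$, so $\cF(\bV)=0$ whenever $\bV$ misses $G\bY$. Hence $\ind_B^G(\cN)$ is supported on $G\bY$.

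\emph{The counit.} Let $\cM\in\cC^{G\bY}_{\bX/G}$ and $\cN:=\cM^o$. The rule $[g]x\mapsto gx$ defines a morphism $\mu:\cF\to\cM$ of $G$-equivariant presheaves of $\cD$-modules. It is natural in $\cM$, and it maps each $\cN^s$ isomorphically onto $\cM^s$. On a small pair $(\bU,H)$ it is the composite
\[ \cF(\bU)\stackrel{\iota}{\longrightarrow}I_{\bU}(\cN^\bullet(\bU))\congs I_{\bU}(\cM^\bullet(\bU))\congs\cM(\bU). \]
The first arrow is the completion map by Proposition \ref{LocalInd}, and the last comes from Theorem \ref{Imprim}. So $\mu(\bU)$ extends uniquely to a topological isomorphism $\ind_B^G(\cN)(\bU)\to\cM(\bU)$. By density, these extensions commute with restrictions, with $\cD$ and $G$, and with morphisms in $\cM$, because $\mu$ does. Thus $\ind_B^G\circ\,\cH^0_{\bY}\cong\mathrm{id}$.

\emph{The unit.} Let $\cN\in\cC^{\bY}_{\bX/B}$ and $\cM:=\ind_B^G(\cN)$. Since $\cN^s$ is supported on $\bY_s$, the map $\cN^s\to\cM$ factors through a continuous morphism $\eta^s:\cN^s\to\cM^s$, which is natural in $\cN$. Let $(\bU,H)$ be small, choose $\Sigma$ to contain $o$, and consider
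\[ I_{\bU}(\cN^\bullet(\bU))\xrightarrow{\ I_{\bU}(\eta^\bullet)\ }I_{\bU}(\cM^\bullet(\bU))\longrightarrow\cM(\bU). \]
The composite is an isomorphism by Proposition \ref{LocalInd}, and the second arrow is one by Theorem \ref{Imprim}. By Lemma \ref{Reflect}, $\eta^o(\bU)$ is an isomorphism of coadmissible modules, hence a topological isomorphism. Thus $\eta^o:\cN\to\cH^0_{\bY}(\ind_B^G(\cN))$ is an isomorphism in $\cC_{\bX/B}$, and $\ind_B^G$ is quasi-inverse to $\cH^0_{\bY}$.
\end{proof}

\end{document}
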